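\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\weak}{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{\sc An Elementary Proof of Asymptotic Normality\\ for Local Quantile Spectral Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

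\begin{document}
\maketitle

\begin{abstract}
Birr, Volgushev, Kley, Dette and Hallin (2017) estimate the time-varying copula spectrum of a locally stationary series by a local lag-window statistic, and obtain a central limit theorem for it. Their proof rests on empirical process theory, exponential inequalities and cumulants up to order eight. We give a short proof, under weaker hypotheses, that needs none of these. The estimator is treated as a single bilinear form. The estimated quantiles are removed by second-moment bounds on a one-dimensional grid, and the limit law is obtained from blocks so short that every block sum is uniformly small. The statement printed in the arXiv version of their paper needs three corrections, which concern the covariance matrix, a constant in the bias and the sign of the lag. It is the corrected statement that we prove.
\end{abstract}

\section{Introduction}

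Lag-window estimators have a long history in time-series analysis. Their bias and variance were studied by \citet{parzen}, and \citet{rosenblatt} proved their asymptotic normality under strong mixing. More recently, spectral ideas have been applied to transformations of the data, in order to see dependence that covariances miss; see \citet{hong}, \citet{li}, \citet{hagemann} and \citet{dhkv}. \citet{birr}, hereafter BVKDH, combined copula spectra with local stationarity in the spirit of \citet{dahlhaus}. Their main result, Theorem~5.1, is a central limit theorem for a local lag-window estimator based on $n$ observations and $B_n$ lags.

Any proof of that result has to overcome two obstacles:
\begin{description}
\item[(i)] the estimator is a discontinuous function of estimated quantiles, and the resulting error is summed over a growing number of lags;
\item[(ii)] even with known quantiles, it is a sum of nonstationary terms whose range of dependence grows with the sample size.
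\end{description}

The first obstacle has been met in several ways. \citet{lee} work with fixed thresholds, and \citet{hagemann} splits the sample. \citet{kvdh} handle ranks, and obtain process convergence, for stationary series whose cumulants of all orders decay exponentially. BVKDH bound the error at each lag separately, by Bennett's inequality and the independent blocks of \citet{yu} on a four-dimensional net. They derive the rate of the quantile estimator from a functional limit theorem proved by chaining.

For the second obstacle, the standard route is that of \citet{rosenblatt}. One forms the blocks of \citet{bernstein} and checks Lyapunov's condition, which means expanding the fourth moment of a quadratic form into cumulants of order up to eight. This is done by BVKDH and, for related statistics, by \citet{vvd}. General limit theorems for dependent triangular arrays are given by \citet{fz} and \citet{neumann}. We know of no proof of the theorem of BVKDH other than their own.

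In this paper, both obstacles are removed by elementary arguments. For~(i), we sum over the lags \emph{before} estimating anything. At a fixed threshold, the variance of the main error term is then $O(1/n)$, against $B_n/n$ for the estimator itself. We can therefore afford a union bound with Chebyshev's inequality over $o(B_n)$ thresholds, and that many suffice. For~(ii), a block of length $p$ contributes at most a constant times $p\sqrt{B_n/n}$ to the normalized estimator, because indicators are bounded. The bandwidth conditions of BVKDH turn out to allow $p=o(\sqrt{n/B_n})$, so no Lyapunov condition has to be checked. The only result on mixing that we quote is the covariance inequality for bounded variables.

Several ingredients are borrowed. The division into quantile replacement, limit law and bias comes from BVKDH. So do the interpolation behind Lemma~\ref{lem:cov} and the use of the oscillation of the lag weights. Passing from a grid to an interval by monotonicity is the device of \citet{bahadur}, short blocks are a familiar tool for bounded mixing sequences, and the lag-window bias is computed as in \citet{parzen}. Our contribution is the observation that these tools, arranged as above, prove the whole theorem.

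The spectra and their estimator are recalled in Sections~\ref{sec:spec} and~\ref{sec:est}. Section~\ref{sec:th} states the theorem and compares it with the printed one. The complete proof is in the Appendix. All references to BVKDH are to arXiv:1404.4605, which we have not compared with the journal version.

\section{Locally stationary processes and their copula spectra}\label{sec:spec}

\subsection{Approximation by stationary processes}

Let $\{X_{t,T}\}$ be a triangular array of real random variables. We usually drop $T$, and write $F_t$ and $F_{t,s}$ for the distribution functions of $X_t$ and $(X_t,X_s)$.

\begin{defin}[BVKDH]\label{def:ls}
The array is \emph{locally strictly stationary} if there are $L>0$ and strictly stationary processes $\{X^u_t\}$, $u\in(0,1)$, such that, for all $u$ and all $1\le t,s\le T$,
\[
\sup_{x,y}\big|F_{t,s}(x,y)-\p(X^u_t\le x,X^u_s\le y)\big|\le L\big(\max(|t/T-u|,|s/T-u|)+1/T\big).
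\]
\end{defin}

We assume this throughout. The distribution function and the quantile function of $X_0^u$ are denoted by $G^u$ and $q^u$.

\subsection{Time-varying copula spectra}

Put $c^u_k(x,y):=\Cov(\I{X^u_0\le x},\I{X^u_k\le y})$. The copula spectral density at time $u$ is
\begin{equation}\label{eq:f}
\f^u(\omega,\tau,\tau'):=\frac1{2\pi}\sum_{k\in\Z}c^u_k\big(q^u(\tau),q^u(\tau')\big)e^{-i\omega k}.
\end{equation}
Fix $\vartheta\in(0,1)$, $\omega\in(0,\pi)$ and $\tau_1,\tau_2\in(0,1)$. For $j,l\in\{1,2\}$, abbreviate
\[
q_j:=q^\vartheta(\tau_j),\qquad c^{jl}_k:=c_k^\vartheta(q_j,q_l),\qquad \f_{jl}:=\f^\vartheta(\omega,\tau_j,\tau_l).
\]
Note that $\f_{11}$ and $\f_{22}$ are real. The bias will involve the spectrum at frozen thresholds,
\[
g(u):=\f^u\big(\omega,G^u(q_1),G^u(q_2)\big)=\frac1{2\pi}\sum_{k\in\Z}c_k^u(q_1,q_2)e^{-i\omega k},\qquad g(\vartheta)=\f_{12}.
\]

\section{The local lag-window estimator}\label{sec:est}

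Let $t_0:=\lfloor\vartheta T\rfloor$, and let $\N:=\{1\le t\le T:|t-t_0|<m_T\}$ have cardinality $n$. The quantile $q_j$ is estimated by $\hat q_j:=\inf\{x:\tilde F(x)\ge\tau_j\}$, where
\[
\tilde F(x):=\frac1{2T^{4/5}}\sum_{|t-t_0|\le T^{4/5}}\I{X_t\le x}.
\]
Given a lag window $K$ and a bandwidth $B=B_n\to\infty$, the estimator of BVKDH is
\begin{equation}\label{eq:est}
\hat\f(\omega):=\frac1{2\pi n}\sum_{t,s\in\N}K\Big(\frac{s-t}{B}\Big)e^{-i\omega(s-t)}
\big(\I{X_t\le\hat q_1}-\tau_1\big)\big(\I{X_s\le\hat q_2}-\tau_2\big).
\end{equation}
They evaluate it at Fourier frequencies; we allow any frequency. Two rates recur below:
\[
\sigma:=\sqrt{B/n}\qquad\text{and}\qquad\eps:=T^{-2/5}.
\]

\section{Theoretical results}\label{sec:th}

Let $\alpha(k)$ be the supremum of $|\p(A\cap A')-\p(A)\p(A')|$ over all $T$ and $t$, all events $A$ determined by $(X_s)_{s\le t}$, and all events $A'$ determined by $(X_s)_{s\ge t+k}$. In the following assumptions, all bounds are uniform in $T$, in the time indices and in the arguments $x,y$.

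\begin{enumerate}
\item[(K)] $K:\R\to[-1,1]$ is twice continuously differentiable and vanishes outside $[-1,1]$. Moreover $K(0)=1$ and, for some $r>0$, the limit $C_K(r):=\lim_{u\to0}(1-K(u))/|u|^r$ exists and is finite.
\item[(C1)] $\alpha(k)=O(k^{-\delta})$ for some $\delta>1$.
\item[(C2)] With $\delta$ from (C1) and $\gamma$ from (C3),
\[
\big(B+n^{1/(1+\delta)}\big)\sigma\to0\qquad\text{and}\qquad \eps^{1-1/\gamma}+\frac{n^2}{T^2B}=o(\sigma).
\]
\item[(C3)]
\begin{enumerate}
\item[(i)] $|F_{t,t+k}(x,y)-F_t(x)F_{t+k}(y)|\le C(1+|k|)^{-\gamma}$ for some $\gamma>2$.
\item[(ii)] $\sum_k|k|^r\sup_{u\in U}|c^u_k(q_1,q_2)|<\infty$ for a neighborhood $U$ of $\vartheta$.
\item[(iii)] The following quantities are summable over $(k_1,k_2,k_3)\in\Z^3$:
\[
\sup_{T,\ t\in\N}\ \sup_{x_0,\dots,x_3}\big|\cum\big(\I{X_t\le x_0},\I{X_{t+k_1}\le x_1},\I{X_{t+k_2}\le x_2},\I{X_{t+k_3}\le x_3}\big)\big|.
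\]
\end{enumerate}
\item[(C4)]
\begin{enumerate}
\item[(i)] $F_t$ has bounded first and second derivatives, and $(X_t,X_s)$ has a bounded density for $s\ne t$.
\item[(ii)] The functions $g$ and $u\mapsto G^u(q_j)$ are twice continuously differentiable near $\vartheta$.
\item[(iii)] $G^\vartheta$ has a density, which is bounded away from zero near $q_1$ and $q_2$.
\end{enumerate}
\end{enumerate}
Letting $T\to\infty$ in (C3)(i) shows that the series \eqref{eq:f} converges absolutely.

\begin{rem}\label{rem:ass}
These conditions follow from Assumptions (K) and (A1)--(A4) of BVKDH. Our (K) is part of theirs. Condition (C1) follows from (A1), since $\beta$-mixing coefficients dominate $\alpha$-mixing ones. Condition (C3) is contained in (A3), and (C4) in (A4)(i), (iii) and (iv). As for (C2), their (A2) includes
\[
B^2/n=o(\sigma),\qquad n^{-\delta/(1+\delta)}\log n=o\big((nB)^{-1/2}\big),\qquad n^2/(T^2B)=o(\sigma).
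\]
The first relation says that $B\sigma\to0$, and the second that $n^{1/(1+\delta)}\sigma\log n\to0$. Finally, $\eps^{1-1/\gamma}=o(\sigma)$ is part of (A3)(i). We make no use of cumulants of orders five to eight, of the smoothness of three- and four-dimensional distributions, of mixing of $\{X_t^\vartheta\}$, or of (A4)(ii).
\end{rem}

Write $I_+:=\int K(u)^2du$ and $I_-:=\int K(u)K(-u)\,du$. The two agree when $K$ is even.

\begin{thm}\label{thm:main}
Assume (K) and (C1)--(C4), and let $\omega_n=\omega+O(1/n)$. There is a deterministic sequence
\begin{equation}\label{eq:b}
b_n=-\frac{C_K(r)}{B^{r}}\,\frac1{2\pi}\sum_{k\in\Z}|k|^rc_k^{12}e^{-i\omega k}+\frac{n^2}{24\,T^2}\,g''(\vartheta)+o\Big(B^{-r}+\frac{n^2}{T^2}\Big)
\end{equation}
such that
\[
\sqrt{n/B}\begin{pmatrix}\Re\big(\hat\f(\omega_n)-\f_{12}-b_n\big)\\[2pt] \Im\big(\hat\f(\omega_n)-\f_{12}-b_n\big)\end{pmatrix}\weak N(0,\Sigma),
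\]
where
\begin{equation}\label{eq:Sigma}
\Sigma:=\frac{I_+\,\f_{11}\f_{22}}2\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\frac{I_-}2\begin{pmatrix}\Re(\f_{12}^2)&\Im(\f_{12}^2)\\ \Im(\f_{12}^2)&-\Re(\f_{12}^2)\end{pmatrix}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:corr}
This is Theorem 5.1 of BVKDH with three corrections. To see that they are needed, take the Parzen window, so that $r=2$, together with $n\asymp T^{5/6}$ and $B\asymp T^{1/6}$. These rates satisfy their bandwidth conditions when $\delta=\gamma=7$.
\begin{description}
\item[(a)] Their covariance matrix is $\pi I_+\f_{11}\f_{22}$ times the identity. For i.i.d.\ normal data and $\tau_1=\tau_2$, all their assumptions hold and that matrix is nonsingular. But \eqref{eq:est} is then real, so the printed statement is false. For even $K$, \eqref{eq:Sigma} has the usual form for a cross-spectrum, found by \citet{lee} for fixed thresholds.
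\item[(b)] Their bias has $1/2$ in place of $1/24$. The missing factor $1/12$ is the variance of the uniform law on $[-1/2,1/2]$. At the above rates $n^2/T^2\asymp B^{-2}\asymp\sigma$, so the difference affects the limit whenever $g''(\vartheta)\ne0$.
\item[(c)] They define the spectrum from the pairs $(X^u_0,X^u_{-k})$, but the estimator from the pairs $(X_t,X_{t+k})$. Their spectrum is thus the complex conjugate of the quantity being estimated. We have kept the estimator and reversed the lag in \eqref{eq:f}, which does not affect the assumptions.
\end{description}
The rate of convergence and the orders of both bias terms are those given by BVKDH.
\end{rem}

\section{Conclusions}

The asymptotic normality of the local copula spectral estimator follows from second-moment bounds and a single covariance inequality. The proof relies on $B^3=o(n)$, which makes boundary effects negligible and leaves room for short blocks. This condition is already imposed by BVKDH, but a theorem for larger bandwidths would need other arguments. Like theirs, our result is pointwise in time, frequency and quantile levels.

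\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\counterwithout{equation}{section}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\counterwithout{lemma}{section}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Proof of Theorem \ref{thm:main}}

Throughout, $T$ is large, and $C$ denotes constants that do not depend on $T$, time indices or thresholds. By (C2),
\begin{equation}\label{eq:rates}
B^2/n=B\sigma^2=o(\sigma),\qquad \eps=o(\sigma),\qquad B\eps\to0,\qquad n^2/T^2=o(B\sigma)=o(1).
\end{equation}
In particular, $\N$ is symmetric about $t_0$. Define
\[
Y_t(x):=\I{X_t\le x}-F_t(x),\qquad Y^j_t:=Y_t(q_j),\qquad w_k:=K(k/B)e^{-i\omega k},
\]
and, for sequences $\xi$ and $\zeta$,
\[
Q(\xi,\zeta):=\frac1{2\pi n}\sum_{t,s\in\N}w_{s-t}\,\xi_t\zeta_s .
\]
Identifying $\mathbb C$ with $\R^2$, we shall prove in Section~\ref{sec:details} that
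\begin{align}
&\hat q_j-q_j=O_P(\eps),\qquad j=1,2,\label{eq:S1}\\
&\hat\f(\omega_n)=Q(Y^1,Y^2)+o_P(\sigma),\label{eq:S2}\\
&\sigma^{-1}\big(Q(Y^1,Y^2)-\E Q(Y^1,Y^2)\big)\weak N(0,\Sigma),\label{eq:S3}\\
&\E Q(Y^1,Y^2)=\f_{12}+b_n+o(\sigma)\quad\text{for some $b_n$ of the form \eqref{eq:b}}.\label{eq:S4}
\end{align}
The first statement serves to prove the second. The last three give the theorem, by Slutsky's lemma.\hfill$\qed$

\section{Auxiliary bounds}

Definition~\ref{def:ls} gives directly
\begin{gather}
|F_t(x)-G^u(x)|\le L\big(|t/T-u|+1/T\big),\qquad |F_s(x)-F_t(x)|\le L(|s-t|+2)/T,\label{eq:ls1}\\
\big|\E Y_t(x)Y_{t+k}(y)-c^u_k(x,y)\big|\le3L\big(|t/T-u|+(|k|+1)/T\big).\label{eq:ls2}
\end{gather}
For centered sequences, put $[\xi,\zeta]:=\sum_k\sup_t|\E\xi_t\zeta_{t+k}|$. This is symmetric in $\xi$ and $\zeta$.

\begin{lemma}\label{lem:cov}
Let $Z_t:=Y_t(x')-Y_t(x)$, where $|x'-x|\le h\le1$. Then, for all $y$ and $z$,
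\[
[Y(y),Y(z)]\le C,\qquad [Z,Y(y)]\le Ch^{1-1/\gamma}\le Ch^{1/2},\qquad [Z,Z]\le Ch.
\]
\end{lemma}

\begin{proof}
By (C3)(i), each lag-$k$ covariance involved is at most $C(1+|k|)^{-\gamma}$ in modulus. By (C4)(i), we also have $|\E Z_tY_s(y)|\le Ch$ and $\E Z_t^2\le Ch$, while $|\E Z_tZ_s|\le Ch^2$ for $s\ne t$. Now use
\[
\sum_{k\ge1}\min(\eta,k^{-\gamma})\le\int_0^\infty\min(\eta,u^{-\gamma})\,du=\frac{\gamma}{\gamma-1}\,\eta^{1-1/\gamma}
\]
with $\eta=h$ and with $\eta=h^2$, and recall that $\gamma>2$.
\end{proof}

\begin{lemma}\label{lem:var}
Let each of $\xi$ and $\zeta$ be of the form $Y(x)$ or $Y(x')-Y(x)$, with nonrandom thresholds. Let $v_k\in\mathbb C$ satisfy $|v_k|\le\I{|k|\le B}$. Then, for every $A\subset\N$,
\[
\Var\Big(\sum_{t\in A}\sum_{s\in\N}v_{s-t}\xi_t\zeta_s\Big)\le C|A|\Big(B[\xi,\xi][\zeta,\zeta]+B[\xi,\zeta]^2+1\Big).
\]
\end{lemma}

\begin{proof}
For centered real variables,
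\begin{equation}\label{eq:four}
\Cov(\xi_t\zeta_s,\xi_{t'}\zeta_{s'})=\E\xi_t\xi_{t'}\,\E\zeta_s\zeta_{s'}+\E\xi_t\zeta_{s'}\,\E\xi_{t'}\zeta_s+\cum(\xi_t,\zeta_s,\xi_{t'},\zeta_{s'}).
\end{equation}
At most $(2B+1)|A|$ pairs $(t,s)$ carry a nonzero weight. For each of them, the moduli of the two products sum over $(t',s')$ to at most $[\xi,\xi][\zeta,\zeta]+[\xi,\zeta]^2$. For each $t$, the moduli of the cumulants sum over $(s,t',s')$ to at most $C$, by multilinearity and (C3)(iii).
\end{proof}

\begin{lemma}\label{lem:slow}
We have $W:=(2\pi)^{-1}\sum_kw_k=O(1/B)$. If $\mu_t=F_t(x)-\tau$ and $|\xi_t|\le1$, then both $Q(\xi,\mu)$ and $Q(\mu,\xi)$ equal
\[
\frac Wn\sum_{t\in\N}\xi_t\mu_t+O(B^2/n),
\]
uniformly in $\xi$, $x\in\R$ and $\tau\in(0,1)$.
\end{lemma}

\begin{proof}
Multiplying $\sum_kw_k$ by the nonzero number $(1-e^{-i\omega})^2$ replaces $K(k/B)$ by its second differences. Only $O(B)$ of these are nonzero, and each is $O(B^{-2})$. Hence $W=O(1/B)$.

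If $t$ is farther than $B$ from both ends of $\N$, then $\sum_{s\in\N}w_{s-t}\mu_s=2\pi W\mu_t+O(B^2/T)$ by \eqref{eq:ls1}. For the other $O(B)$ values of $t$, the error is $O(B)$. Since $n\le T$, this proves the claim for $Q(\xi,\mu)$. For $Q(\mu,\xi)$, exchange $s$ and $t$.
\end{proof}

\section{Details of the four steps}\label{sec:details}

\subsection{Proof of \eqref{eq:S1}}

Drop the index $j$, and let $t$ range over $|t-t_0|\le T^{4/5}$. Lemma~\ref{lem:cov} gives $\Var\tilde F(x)\le C\eps^2$. By \eqref{eq:ls1} and (C4)(ii),
\[
F_t(q)=\tau+(t/T-\vartheta)\,\partial_uG^u(q)\big|_{u=\vartheta}+O(\eps).
\]
The linear terms average to $O(1/T)$, so $|\E\tilde F(q)-\tau|\le C\eps$.

Let the density of $G^\vartheta$ be at least $2c>0$ near $q$, and fix a small $\eta>0$. By \eqref{eq:ls1}, $F_t(q+\eta)-F_t(q)\ge2c\eta-o(1)$. Hence $F_t'\ge2c-o(1)$ at some point of $[q,q+\eta]$. As $F_t''$ is bounded, we can choose $\eta$ so that $F_t'\ge c$ on all of $[q-\eta,q+\eta]$. For fixed $M$, therefore,
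\[
\pm\big(\E\tilde F(q\pm M\eps)-\tau\big)\ge(cM/2-C)\eps .
\]
If $\tilde F(q-M\eps)<\tau\le\tilde F(q+M\eps)$, then $|\hat q-q|\le M\eps$. For large $M$, Chebyshev's inequality thus yields $\limsup_T\p(|\hat q-q|>M\eps)\le C/(cM/2-C)^2$, with $c$ and $C$ independent of $M$.\hfill$\qed$

\subsection{Proof of \eqref{eq:S2}}

Since $|e^{-i\omega_nk}-e^{-i\omega k}|\le C|k|/n$, we have $\hat\f(\omega_n)=\hat\f(\omega)+O(B^2/n)$, and this error is $o(\sigma)$. By \eqref{eq:S1}, it suffices to fix $M$ and to work on the event that $|\hat q_j-q_j|\le M\eps$ for $j=1,2$. Constants may now depend on $M$. Put
\[
\hat Y^j_t:=Y_t(\hat q_j),\qquad D^j_t:=\hat Y^j_t-Y^j_t,\qquad \hat\mu^j_t:=F_t(\hat q_j)-\tau_j .
\]
Then $\hat\f(\omega)=Q(\hat Y^1+\hat\mu^1,\hat Y^2+\hat\mu^2)=Q(Y^1,Y^2)+R_1+R_2+R_3$, where
\begin{align*}
R_1&:=Q(D^1,D^2),\\
R_2&:=Q(\hat Y^1,\hat\mu^2)+Q(\hat\mu^1,\hat Y^2)+Q(\hat\mu^1,\hat\mu^2),\\
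R_3&:=Q(D^1,Y^2)+Q(Y^1,D^2).
\end{align*}
Let $H_t:=\eps+\sum_{j=1}^2\I{|X_t-q_j|\le M\eps}$. By (C4)(i),
\[
|D^j_t|\le CH_t,\qquad \E H_t+\E H_t^2\le C\eps,\qquad \E H_tH_s\le C\eps^2\quad(s\ne t).
\]

\medskip\noindent\textbf{\textit{The term $R_1$.}}
We have $|R_1|\le Cn^{-1}\sum H_tH_s$, the sum being over $t,s\in\N$ with $|s-t|\le B$. This bound has expectation $O(\eps+B\eps^2)=o(\sigma)$, by \eqref{eq:rates}.

\medskip\noindent\textbf{\textit{The term $R_2$.}}
The nonrandom numbers $\mu^j_t:=F_t(q_j)-\tau_j$ are $O(n/T)$ on $\N$ by \eqref{eq:ls1}, and $|\hat\mu^j_t-\mu^j_t|\le C\eps$. Hence $\hat\mu^1_t\hat\mu^2_t=O(n^2/T^2+\eps^2)$ and, by Lemma~\ref{lem:cov},
\[
\Big|\frac1n\sum_{t\in\N}\hat Y^1_t\hat\mu^2_t\Big|\le\Big|\frac1n\sum_{t\in\N}Y^1_t\mu^2_t\Big|+\frac Cn\sum_{t\in\N}H_t=O_P(n^{-1/2}+\eps).
\]
The same holds with the superscripts exchanged. Lemma~\ref{lem:slow}, being uniform, applies to random sequences as well. With (C2), it gives
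\[
R_2=O_P\big(B^{-1}(n^{-1/2}+\eps+n^2/T^2)+B^2/n\big)=o_P(\sigma).
\]

\medskip\noindent\textbf{\textit{The term $R_3$.}}
We treat $Q(D^1,Y^2)$, using only the bound $|w_k|\le\I{|k|\le B}$; the other term then follows by symmetry. Put $\Delta(x):=Q(Y(x)-Y^1,Y^2)$, so that $Q(D^1,Y^2)=\Delta(\hat q_1)$. Cut $[q_1-M\eps,q_1+M\eps]$ at points $x_0<\dots<x_J$ into $J:=\lceil B\sqrt{\eps/\sigma}\rceil$ intervals of length $h:=2M\eps/J$. Because $\eps=o(\sigma)$,
\[
J=o(B)\qquad\text{and}\qquad Bh=o(\sigma).
\]
At each grid point, Lemmas~\ref{lem:cov} and~\ref{lem:var} give
\[
|\E\Delta(x_l)|\le C\eps^{1-1/\gamma}=o(\sigma),\qquad \Var\Delta(x_l)\le C(B\eps+1)/n\le C/n .
\]
Bounding a maximum of squares by their sum, we get
\[
\E\max_l|\Delta(x_l)-\E\Delta(x_l)|^2\le C(J+1)/n=o(\sigma^2).
\]
Thus $\max_l|\Delta(x_l)|=o_P(\sigma)$.

For $x_l\le x\le x_{l+1}$, monotonicity gives $|Y_t(x)-Y_t(x_l)|\le Y_t(x_{l+1})-Y_t(x_l)+Ch$. Hence
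\[
|\Delta(x)-\Delta(x_l)|\le CB\big(h+|\bar Z_l|\big),\qquad \bar Z_l:=\frac1n\sum_{t\in\N}\big(Y_t(x_{l+1})-Y_t(x_l)\big).
\]
By Lemma~\ref{lem:cov}, $\E\max_l\bar Z_l^2\le CJh/n\le C\eps/n$. So $B\max_l|\bar Z_l|=O_P(\sigma\sqrt{B\eps})=o_P(\sigma)$, and we conclude that $\Delta(\hat q_1)=o_P(\sigma)$.\hfill$\qed$

\subsection{Proof of \eqref{eq:S3}}

Fix $\theta\in\R$, and let $v_k:=\Re(e^{-i\theta}w_k)=K(k/B)\cos(\omega k+\theta)$. For $A\subset\N$, put
\[
S(A):=\frac1{\sqrt{nB}}\sum_{t\in A}\sum_{s\in\N}v_{s-t}\big(Y^1_tY^2_s-\E Y^1_tY^2_s\big).
\]
Then $S(\N)$ is $2\pi$ times the projection of the left-hand side of \eqref{eq:S3} on $(\cos\theta,\sin\theta)$. By the Cram\'er--Wold device, we must show that $S(\N)\weak N(0,V)$, where
\[
V:=2\pi^2\big(I_+\f_{11}\f_{22}+I_-\Re(e^{-2i\theta}\f_{12}^2)\big).
\]
Boundedness of the indicators, together with Lemmas~\ref{lem:cov} and~\ref{lem:var}, gives
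\begin{equation}\label{eq:SA}
|S(A)|\le C|A|\sigma\qquad\text{and}\qquad\Var S(A)\le C|A|/n .
\end{equation}

\medskip\noindent\textbf{\textit{The variance of a block.}}
We claim that, if $p/B\to\infty$, then, uniformly over intervals $A\subset\N$ of length $p$,
\begin{equation}\label{eq:blockvar}
(n/p)\Var S(A)\to V .
\end{equation}
First, for fixed $j\in\Z$,
\begin{equation}\label{eq:vv}
\frac1B\sum_kv_kv_{j+k}\to\frac{I_+}2\cos(\omega j),\qquad \frac1B\sum_kv_kv_{j-k}\to\frac{I_-}2\cos(\omega j+2\theta).
\end{equation}
To see this, write each product of cosines as half a sum of two. The cosine that is free of $k$ leaves a Riemann sum. The other has frequency $2\omega\not\equiv0\pmod{2\pi}$. It contributes $O(1/B)$ by summation by parts, since $k\mapsto K(k/B)K((j\pm k)/B)$ has total variation $O(1)$.

Now expand $(n/p)\Var S(A)$ by \eqref{eq:four}. The cumulants contribute $O(1/B)$, as in Lemma~\ref{lem:var}. In the first product, substitute $s=t+k$, $t'=t+l$ and $s'=s+m$. Its contribution is
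\[
\sum_{l,m}\ \frac1{pB}\sum_{t,k}v_kv_{m-l+k}\;\E Y^1_tY^1_{t+l}\;\E Y^2_{t+k}Y^2_{t+k+m},
\]
where $(t,k)$ is restricted by $t,t'\in A$ and $s,s'\in\N$. The $(l,m)$ term is at most $C(1+|l|)^{-\gamma}(1+|m|)^{-\gamma}$ in modulus, so we may pass to the limit term by term. For fixed $(l,m)$, the two expectations tend to $c^{11}_l$ and $c^{22}_m$ uniformly, by \eqref{eq:ls2}. Also, each $|k|\le B$ is paired with $p-O(B)$ values of $t$. By \eqref{eq:vv}, the limit is
\[
\frac{I_+}2\sum_{l,m}c^{11}_lc^{22}_m\cos\big(\omega(m-l)\big)=2\pi^2I_+\f_{11}\f_{22}.
\]
In the second product, substitute $s=t+k$, $s'=t+l$ and $t'=s-m$. The weight becomes $v_kv_{l+m-k}$, and the same argument gives the limit
\[
\frac{I_-}2\sum_{l,m}c^{12}_lc^{12}_m\cos\big(\omega(l+m)+2\theta\big)=2\pi^2I_-\Re(e^{-2i\theta}\f_{12}^2).
\]
This applies to any sequence of intervals, so \eqref{eq:blockvar} holds uniformly.

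\medskip\noindent\textbf{\textit{Short blocks.}}
Let $\lambda:=B+n^{1/(1+\delta)}$ and $p:=\lceil\sqrt{\lambda/\sigma}\rceil$. Condition (C2) says that $\lambda\sigma\to0$, whence
\[
\lambda/p\to0\qquad\text{and}\qquad p\sigma\to0 .
\]
In particular, $p/B\to\infty$ and $p/n\to0$. Place $k_n:=\lfloor n/(p+\lceil3\lambda\rceil)\rfloor$ intervals $A_1,\dots,A_{k_n}$ of length $p$ in $\N$, from left to right, separated by gaps of length $\lceil3\lambda\rceil$. Then $k_np/n\to1$. By \eqref{eq:SA}, the $o(n)$ remaining indices contribute $o_P(1)$ to $S(\N)$.

We use the covariance inequality for strong mixing \citep[Theorem~A.5]{hh}. It states that $|\E\xi\zeta-\E\xi\,\E\zeta|\le4\alpha$ for real variables bounded by one whose $\sigma$-fields have mixing coefficient $\alpha$. For complex variables, the same bound follows with $16$ in place of $4$. Now $S(A_j)$ depends only on observations within distance $B$ of $A_j$, and these sets of indices are more than $\lambda$ apart. Splitting off one block at a time, and using $n\le\lambda^{1+\delta}$, we get for $z\in\R$
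\[
\Big|\E e^{iz\sum_jS(A_j)}-\prod_j\E e^{izS(A_j)}\Big|\le16k_n\alpha(\lceil\lambda\rceil)\le C\,\frac np\,\lambda^{-\delta}\le C\,\frac\lambda p\to0 .
\]
By \eqref{eq:SA}, $|S(A_j)|\le Cp\sigma\to0$. Taylor's formula and \eqref{eq:blockvar} therefore give, uniformly in $j$,
\[
\E e^{izS(A_j)}=1-\frac{z^2}2\Var S(A_j)\,\big(1+O(p\sigma)\big)=1-\frac{z^2p}{2n}\big(V+o(1)\big).
\]
The product of these $k_n\sim n/p$ factors tends to $e^{-z^2V/2}$, as required.\hfill$\qed$

\subsection{Proof of \eqref{eq:S4}}

Apply \eqref{eq:ls2} with $u=t/T$, and add the $O(B^2)$ terms for which $t\in\N$ and $|k|\le B$ but $t+k\notin\N$. This gives
\[
\E Q(Y^1,Y^2)=\frac1{2\pi}\sum_kw_k\bar c_k+O(B^2/n),\qquad \bar c_k:=\frac1n\sum_{t\in\N}c^{t/T}_k(q_1,q_2).
\]
The error is $o(\sigma)$, and the main term equals
\[
\frac1n\sum_{t\in\N}g(t/T)-\frac{B^{-r}}{2\pi}\sum_kB^r\big(1-K(k/B)\big)\,\bar c_k\,e^{-i\omega k}.
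\]
The points $t-t_0$, $t\in\N$, have mean zero and mean square $(n^2-1)/12$. Expanding $g$ about $t_0/T=\vartheta+O(1/T)$, we obtain
\[
\frac1n\sum_{t\in\N}g(t/T)=\f_{12}+\frac{n^2}{24\,T^2}\,g''(\vartheta)+o(n^2/T^2)+O(1/T),
\]
and $1/T=o(\sigma)$. For fixed $k$, applying \eqref{eq:ls2} with $u=t/T$ and with $u=\vartheta$ shows that $\bar c_k\to c^{12}_k$. By (K), $B^r(1-K(k/B))$ tends to $C_K(r)|k|^r$ and is at most $C|k|^r$ in modulus. By (C3)(ii) and dominated convergence, the sum over $k$ thus tends to $C_K(r)\sum_k|k|^rc^{12}_ke^{-i\omega k}$. This proves \eqref{eq:S4} and completes the proof of Theorem~\ref{thm:main}.\hfill$\qed$

\end{document}
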